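\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Partial pivoting on random symmetric matrices]{Average-case stability of partial pivoting on random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gaussian elimination with partial pivoting has a polynomial growth factor on the Gaussian orthogonal ensemble, with high probability. For all $n\times n$ real Wigner matrices with bounded densities and a finite fractional moment we obtain the bound $n^{O(\log\log n)}$. Earlier average-case bounds for partial pivoting rest on the independence of the rows. We use the exchangeability of the indices instead: both results follow from a growth bound for a fixed matrix whose columns are eliminated in a random order.
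\end{abstract}

\maketitle

\section{Introduction}

Gaussian elimination with partial pivoting picks the rows of an $n\times n$ matrix one at a time. In each step it takes the remaining row with the largest entry in the current column, and uses it to clear that column. Wilkinson \cite{Wilkinson} showed that the rounding error is governed by the \emph{growth factor}, which compares the largest entry ever produced with the largest entry of the input. It can be as large as $2^{n-1}$, but in practice it is small. Trefethen and Schreiber \cite{TS} proposed an average-case explanation, and observed slow polynomial growth in experiments on several ensembles, including symmetric Gaussian matrices.

For independent Gaussian entries, a quasi-polynomial bound follows from the work of Sankar \cite{Sankar}, and the first polynomial bound is due to Huang and Tikhomirov \cite{HT}. See \cite{Urschel,SY,Trefethen} for recent results on the size and the tail of the growth factor in that model. In the symmetric case, elimination \emph{without} pivoting was analysed by Sankar, Spielman and Teng \cite{SST}. With partial pivoting the problem has remained open: we know of no subexponential bound in the literature.

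The obstacle is the adaptive choice of rows. If the entries are independent, then the unpicked rows are conditionally independent, and the next column is independent of the past. In a symmetric matrix both statements fail. When $d$ steps remain, all but $d$ entries of the next column have already taken part in the computation. Even the macroscopic shape of the resulting row permutation is only conjectured \cite{GPZ}.

Theorem \ref{thm_goe} gives a polynomial bound for the Gaussian orthogonal ensemble (GOE), and Theorem \ref{thm_wigner} gives an almost polynomial bound for general Wigner matrices with bounded densities. We do not try to describe the conditional law of the matrix given the pivots. We freeze the matrix and reveal the order of its indices one by one. The conditional mean of the logarithm of the next pivot is then an explicit function of the current state, and we control this function along the whole process (Theorem \ref{thm_order}).

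Two earlier ideas are important for us. Comparing a product of pivots with a determinant is Wilkinson's method for \emph{complete} pivoting \cite{Wilkinson}. Controlling all but a few singular values by a union bound over pivot sets, and then passing to shorter blocks of steps, is the strategy of \cite{HT}.

\section{Statements of main results}

Let $[n]=\{1,\dots,n\}$. For $A\in\RR^{n\times n}$ we write $a_j$ for the $j$th column and $A_{I,K}$ for the submatrix with rows $I$ and columns $K$. The operator norm, the Hilbert--Schmidt norm and the largest modulus of an entry are denoted by $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\max}$. A $p\times q$ matrix has $\min\{p,q\}$ singular values. For $|I|=|K|<n$ the Schur complement is
\begin{equation}\label{schur}
S^{I,K}=A_{I^c,K^c}-A_{I^c,K}A_{I,K}^{-1}A_{I,K^c}.
\end{equation}
We call $A$ \emph{generic} if all its square submatrices are invertible and no column of any $S^{I,K}$ has two entries of equal modulus.

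\begin{definition}[Growth factor]
Let $A$ be generic and let $\omega=(\omega_1,\dots,\omega_n)$ be an ordering of $[n]$. Put $K_k=\{\omega_1,\dots,\omega_k\}$ and $I_0=\emptyset$. Given $I_k$, let $S_k=S^{I_k,K_k}$. The \emph{pivot} is the entry of largest modulus in column $\omega_{k+1}$ of $S_k$, and $I_{k+1}$ is obtained by adding its row index to $I_k$. We define
\[
g(A,\omega)=\max_{0\le k<n}\|S_k\|_{\max}\big/\|A\|_{\max}.
\]
The growth factor $g(A)$ of partial pivoting is the value at $\omega=(1,\dots,n)$.
\end{definition}

\begin{definition}[Wigner matrix]\label{def_wigner}
By a Wigner matrix we mean a real symmetric matrix whose entries on and above the diagonal are independent, with law $\nu$ on the diagonal and law $\mu$ above it. We assume that $\mu$ and $\nu$ do not depend on $n$, have bounded densities, and have a finite absolute moment of some order $\alpha>0$. The GOE matrix $G_n$ is the case $\mu=\mathcal N(0,1)$, $\nu=\mathcal N(0,2)$.
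\end{definition}

Our main result also allows any shift inside the bulk of the spectrum.

\begin{theorem}[Polynomial growth for the GOE]\label{thm_goe}
Let $z\in(-2,2)$ and $\beta>0$, and let $A=G_n+z\sqrt n\,\mathrm{Id}$. There is a constant $C$ such that for all large $n$,
\[
\PP\big(g(A)>n^{C}\big)\le n^{-\beta}.
\]
\end{theorem}

\begin{theorem}[Wigner matrices]\label{thm_wigner}
Let $A$ be as in Definition \ref{def_wigner} and let $\beta>0$. There is a constant $C$ such that for all large $n$,
\[
\PP\big(g(A)>n^{C\log\log n}\big)\le n^{-\beta}.
\]
\end{theorem}

\begin{remark}[Scope]
The growth factor is taken in exact arithmetic. Our exponents are large and we do not determine the optimal one. We do not know how to remove $\log\log n$ from Theorem \ref{thm_wigner}, and discrete entries are not covered.
\end{remark}

We now isolate what we need to know about $A$. For $I,K\subseteq[n]$ let
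\[
\cW(I,K)=\{w\in\RR^n:\ w_i=0\text{ for }i\notin I,\ \ \langle w,a_j\rangle=0\text{ for }j\in K\}.
\]
Let $\delta_j(I,K)$ be the length of the orthogonal projection of $a_j$ onto $\cW(I,K)$. Equivalently, it is the distance of $A_{I,j}$ from the column space of $A_{I,K}$. Put
\[
D=\lceil(\log n)^{60}\rceil,\qquad r(m)=\lceil m^{0.9}\rceil .
\]

\begin{definition}[Regular matrix]\label{def_regular}
Let $b\ge1$ and $1\le\kappa\le n^b$. A generic matrix $A$ is \emph{$(b,\kappa)$-regular} if the following hold.
\begin{enumerate}[(R1)]
\item $\|A\|\le n^b$ and $\|A^{-1}\|\le n^b$.
\item If $|I|\le|K|$, $n-|I|\ge\log n$ and $A_{I,K}$ has $h$ singular values below $n^{-b}$, then $h(h+|K|-|I|)\le(n-|I|)/4$.
\item If $|K|=n-d$ and $w\in\cW([n],K)$, then $|A^Tw|\le\kappa\sqrt d\,|w|$.
\item If $|I|=|K|=n-d$ and $m$ is an integer with $D\le m\le d^{0.6}$, then there is a set $U\subseteq K^c$ with $|U|\le d\,m^{-1/8}$ and the following property. Whenever $P\subseteq I^c$, $Q\subseteq K^c$ and $|Q|+r(m)=|P|\le m$, fewer than $r(m)/2$ indices $j\notin K\cup Q\cup U$ satisfy $\delta_j(I\cup P,K\cup Q)\le1/\kappa$.
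\end{enumerate}
\end{definition}

The main condition is (R4). It says that in any state of the algorithm we can set aside a small fraction of the columns so that the others cannot become very degenerate in the next $m$ steps, whichever rows are picked.

\begin{theorem}[Random column order]\label{thm_order}
For all $b\ge1$ and $\beta>0$ there is a constant $C$ such that the following holds for all large $n$. If $A$ is a fixed $(b,\kappa)$-regular matrix and $\omega$ is uniformly random, then
\[
\PP\big(g(A,\omega)>n^C\kappa^{C\log\log n}\big)\le n^{-\beta}.
\]
\end{theorem}

\section{Elimination in a random column order}

This section contains the proof of Theorem \ref{thm_order}. The matrix $A$ is $(b,\kappa)$-regular and $n$ is large in terms of $b$ and $\beta$.

We recall some standard facts about $S=S^{I,K}$. Its inverse is a submatrix of $A^{-1}$. Its row $i$ equals $w^TA_{[n],K^c}$, where $w$ is the vector in $\cW(I\cup\{i\},K)$ with $w_i=1$. For $P\subseteq I^c$ and $Q\subseteq K^c$ of equal size, $S^{I\cup P,K\cup Q}$ is obtained from
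\begin{equation}\label{quotient}
S-S_{I^c,Q}\Lambda,\qquad\text{where }\ \Lambda=S_{P,Q}^{-1}S_{P,K^c},
\end{equation}
by deleting the rows $P$ and the columns $Q$. The product of the pivots taken from $S_k,\dots,S_{k+\ell-1}$ is, up to sign, the corresponding $\ell\times\ell$ minor of $S_k$. Finally, $\|S_{k+1}\|_{\max}\le2\|S_k\|_{\max}$.

The next lemma is the familiar maximal volume argument, cf.\ \cite{GTZ}.

\begin{lemma}[Maximal volume]\label{lem_maxvol}
$ $
\begin{enumerate}[(i)]
\item A matrix $E$ of rank $h$ can be written as $ZE_P$, where $E_P$ consists of $h$ rows of $E$ and $\|Z\|_{\max}\le1$.
\item Suppose that a matrix with $p$ columns and at least $p$ rows has $h$ singular values not exceeding $\sigma$. Then it has $h$ columns that each lie within distance $\sigma\sqrt p$ of the span of the other $p-h$ columns.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose $h$ rows that span the largest volume and use Cramer's rule. For (ii), apply (i) to the $p\times h$ matrix of the corresponding right singular vectors. The columns of $Z$ lie in the span of these vectors and have length at most $\sqrt p$, and the rows $P$ of $Z$ form the identity matrix. So the columns indexed by $P$ have the required property.
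\end{proof}

\begin{lemma}[Interpolation]\label{lem_interp}
Let $I,K,d,m,U$ be as in (R4). Suppose that $|P|=|Q|\le m$ and $|Q\cap U|\le r(m)/2$. Then the matrix $\Lambda$ in \eqref{quotient} can be written as $\Lambda'+\Lambda''$, where $\Lambda'$ has rank at most $m^{0.9}$, and all but at most $d/m^2$ columns of $\Lambda''$ have $\ell^1$-norm at most $\kappa^2m^3$.
\end{lemma}
\begin{proof}
Let the columns of $W$ be an orthonormal basis of $\cW(I\cup P,K)$, and let $Y=W^TA_{[n],K^c}$. The matrices $Y$ and $S_{P,K^c}$ have the same row space, so $\Lambda=Y_Q^{-1}Y$, where $Y_Q$ consists of the columns $Q$ of $Y$. The distance of a column $Y_j$ from the span of a set $Q'$ of columns of $Y$ is $\delta_j(I\cup P,K\cup Q')$.

Suppose that $Y_Q$ has $r(m)$ singular values not exceeding $1/(\kappa\sqrt m)$. Lemma \ref{lem_maxvol}(ii) gives $T\subseteq Q$ of size $r(m)$ with $\delta_j(I\cup P,K\cup(Q\setminus T))\le1/\kappa$ for all $j\in T$. At least half of $T$ lies outside $U$, contradicting (R4). Hence $Y_Q^{-1}$ is the sum of a matrix of rank at most $m^{0.9}$ and a matrix of norm at most $\kappa\sqrt m$. This defines $\Lambda'$ and $\Lambda''$.

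By (R3) we have $\|Y\|_{\HS}^2\le\kappa^2dm$, so $|Y_j|\le\kappa m^{3/2}$ for all but at most $d/m^2$ indices $j$. Passing to the $\ell^1$-norm costs a further factor $\sqrt m$.
\end{proof}

We now turn to the random order. Put
\[
\lambda=\log n+\log\kappa\cdot\log\log n,\qquad M=\Gamma\lambda,\qquad B=\sqrt{2\beta+8}.
\]
The constant $\Gamma\ge b+2$ will be chosen at the end, in terms of $b$ and $\beta$. Note that $M\le(\log n)^2$ for large $n$.

\begin{definition}[State of the process]
Let $d_k=n-k$, and let $c_j(k)$ be the largest modulus of an entry in column $j$ of $S_k$. With $\phi(x)=\max\{-M,\min\{M,\log x\}\}$ we set
\[
f_k=\frac1{d_k}\sum_{j\notin K_k}\phi(c_j(k)).
\]
Let $U_k(m)$ be the set given by (R4) for $I_k,K_k,m$. For integers $0\le h,a\le n$, let $X_k(h,a)$ be a smallest set of columns whose deletion turns $S_k$ into the sum of a matrix of rank at most $h$ and a matrix with entries bounded by $e^a$. All choices are made by a fixed rule, so these objects are determined by $\omega_1,\dots,\omega_k$. We call the time $k$ \emph{$(m,a)$-tame} if $|X_k(\lfloor m^{0.9}\rfloor,a)|\le d_k/m$.
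\end{definition}

\begin{lemma}[Typical orders]\label{lem_typical}
With probability at least $1-n^{-\beta}$ the following hold for all $0\le k<k+\ell\le n$ and all sets $X$ of the form $U_k(m)$ or $X_k(h,a)$:
\begin{align}
|X\cap\{\omega_{k+1},\dots,\omega_{k+\ell}\}|&\le\ell\,|X|/d_k+\sqrt\ell\,\log n,\label{typ1}\\
\Big|\sum_{s=k}^{k+\ell-1}\big(\phi(c_{\omega_{s+1}}(s))-f_s\big)\Big|&\le BM\sqrt{\ell\log n},\label{typ2}\\
\Big|\sum_{s=k}^{k+\ell-1}\big(\phi(c_{\omega_{s+1}}(k))-f_k\big)\Big|&\le BM\sqrt{\ell\log n}.\label{typ3}
\end{align}
\end{lemma}
\begin{proof}
Given $\omega_1,\dots,\omega_s$, the index $\omega_{s+1}$ is uniform on $K_s^c$. Thus $f_s$ is the conditional mean of $\phi(c_{\omega_{s+1}}(s))$, and the sum in \eqref{typ2} is a martingale. The other two statements concern sampling without replacement from $K_k^c$. By Hoeffding's inequalities \cite{Hoeffding}, an instance of \eqref{typ2} or \eqref{typ3} fails with probability at most $2n^{-B^2/2}$, and an instance of \eqref{typ1} with probability at most $e^{-2(\log n)^2}$. There are $O(n^2)$ and $O(n^4)$ instances, respectively.
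\end{proof}

For the rest of the section we fix an order satisfying \eqref{typ1}--\eqref{typ3}. We call a time $k^*\in\{1,\dots,n-1\}$ \emph{safe} if $\|S_k\|_{\max}\le e^M$ for all $k<k^*$. Since $\|S_k^{-1}\|\le n^b$, we then have
\begin{equation}\label{range}
-(b+1)\log n\le\log c_j(k)\le M\qquad(k<k^*,\ j\notin K_k),
\end{equation}
so the truncation in $\phi$ has no effect before time $k^*$.

\begin{lemma}[Change of scale]\label{lem_scale}
Let $k^*$ be safe, and let $m,a$ be integers with $D^2\le m\le\min\{k^*,d_{k^*}^{0.6}\}$ and $0\le a\le n/2$. Put
\[
m'=\lfloor m^{0.95}\rfloor,\qquad a'=a+\lceil11\log(\kappa m)\rceil .
\]
If some $k_0\in[k^*-m,k^*-m/2]$ is $(m,a)$-tame, then some $s\in[k^*-m',k^*-m'/2]$ is $(m',a')$-tame and satisfies $f_s\le a'$.
\end{lemma}
\begin{proof}
Let $h=\lfloor3m^{0.9}\rfloor$ and $a_1=a+\lceil4\log(\kappa m)\rceil$.

\emph{Step 1: growth is confined to a part of low rank.} We show that
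\begin{equation}\label{propagated}
|X_k(h,a_1)|\le3d_k/m\qquad(k_0\le k<k^*).
\end{equation}
Let $X=X_{k_0}(\lfloor m^{0.9}\rfloor,a)$, $P=I_k\setminus I_{k_0}$ and $Q=K_k\setminus K_{k_0}$. By \eqref{typ1},
\[
|Q\cap U_{k_0}(m)|\le m^{7/8}+\sqrt m\log n\le r(m)/2,\qquad|Q\cap X|\le1+\sqrt m\log n\le m^{0.9}.
\]
Write $S_{k_0}=E+N$, where $\|N\|_{\max}\le e^a$ and the columns of $E$ outside $X$ span a space of dimension at most $m^{0.9}$. By \eqref{quotient} and Lemma \ref{lem_interp}, $S_k$ is a submatrix of
\[
(E-E_{\cdot,Q}\Lambda)-N_{\cdot,Q}\Lambda'+(N-N_{\cdot,Q}\Lambda'').
\]
On the columns outside $X$ the first term has rank at most $m^{0.9}+|Q\cap X|$. The second has rank at most $m^{0.9}$. Outside at most $d_{k_0}/m^2$ columns, the entries of the third are bounded by $e^a(1+\kappa^2m^3)\le e^{a_1}$. As $d_{k_0}\le2d_k$, this proves \eqref{propagated}.

\emph{Step 2: a time with small $f_s$.} Let $k=k^*-m'$ and $\ell=\lfloor m'/2\rfloor$. Consider the $\ell\times\ell$ submatrix of $S_k$ formed by the rows and columns of the next $\ell$ pivots. By \eqref{typ1} and \eqref{propagated}, at most $m^{0.9}$ of its columns belong to $X_k(h,a_1)$. Hence at most $4m^{0.9}$ of its singular values exceed $\ell e^{a_1}$, and none exceeds $\ell e^M$. Taking the determinant gives
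\[
\frac1\ell\sum_{s=k}^{k+\ell-1}\log c_{\omega_{s+1}}(s)\le a_1+\log\ell+\frac{4m^{0.9}M}{\ell}.
\]
Since $m\ge D^2$, the last term is $o(1)$, and so is $BM\sqrt{(\log n)/\ell}$. By \eqref{typ2} there is $s\in[k,k+\ell)$ with $f_s\le a_1+\log m$.

\emph{Step 3: reducing the rank.} By \eqref{range}, at least a fraction $1/(2M+1)$ of the columns of $S=S_s$ satisfy $\log c_j(s)\le f_s+1$. Call these columns small. We have $|U_s(m')|\le d_s(\log n)^{-7}$ and $d_s\ge m^{5/3}$, so more than $m$ small columns lie outside $U_s(m')$.

On the columns outside $X_s(h,a_1)$ write $S=E+N$, with $E$ of rank at most $h$ and $\|N\|_{\max}\le e^{a_1}$. Lemma \ref{lem_maxvol}(i) gives $E=ZE_P$ with $|P|\le h\le m'$. Choose a set $Q$ of $|P|$ small columns outside $U_s(m')$, and apply Lemma \ref{lem_interp} at scale $m'$. Since $S_{P,\cdot}=S_{P,Q}\Lambda$, on the same columns we get
\[
S=ZS_{P,Q}\Lambda'+\big(ZS_{P,Q}\Lambda''+N-ZN_P\big).
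\]
The first term has rank at most $(m')^{0.9}$. Outside at most $d_s/(m')^2$ further columns, the entries of the second are bounded by
\[
h\,e^{f_s+1}\kappa^2m^3+(1+h)e^{a_1}\le e^{a_1}(\kappa m)^6\le e^{a'}.
\]
We have deleted at most $3d_s/m+d_s/(m')^2\le d_s/m'$ columns, so $s$ is $(m',a')$-tame.
\end{proof}

\begin{proposition}[Frequent returns]\label{prop_return}
Let $C_1=3b+242$. If $k^*$ is safe, then there is a time $s\in[k^*-2D^4,k^*)$ with $f_s\le C_1\lambda$.
\end{proposition}
\begin{proof}
After replacing $k^*$ by $\min\{k^*,n-D^4\}$, it suffices to find $s\in[k^*-D^2,k^*)$. If $k^*<D^2$, take $s=0$. Otherwise let
\[
m_0=\min\{k^*,\lfloor d_{k^*}^{0.6}\rfloor\}\ge D^2,\qquad a_0=\lceil(3b+1)\log n\rceil .
\]
The time $k=k^*-m_0$ is $(m_0,a_0)$-tame. This is clear if $k=0$. If $k>0$, then by (R2) the matrix $A_{I_k,K_k}$ has at most $\sqrt{d_k}\le m_0^{0.9}$ singular values below $n^{-b}$. By \eqref{schur}, $S_k$ is then the sum of a matrix of at most that rank and a matrix of norm at most $n^b+n^{3b}$.

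Apply Lemma \ref{lem_scale} repeatedly, with $m_{i+1}=\lfloor m_i^{0.95}\rfloor$, as long as $m_i\ge D^2$. Since $\log m_i\le0.95^i\log n$, there are at most $20\log\log n$ applications and $\sum_i\log m_i\le20\log n$. So the parameter $a$ never exceeds $a_0+240\lambda\le C_1\lambda$. The last application gives the required time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_order}]
Let $k^*\le n-2\log n$ be safe. We show that, for a suitable $\Gamma$,
\begin{equation}\label{goal}
\|S_{k^*}\|_{\max}\le e^M/n^2 .
\end{equation}

First we move the time $s$ of Proposition \ref{prop_return} closer to $k^*$, using Wilkinson's recursion. Let $F_\ell$ be the average of $f_{k^*-\ell},\dots,f_{k^*-1}$. Hadamard's inequality for the product of the last $\ell$ pivots, together with \eqref{typ2} and \eqref{typ3}, gives
\[
F_\ell\le f_{k^*-\ell}+\eta_\ell,\qquad\eta_\ell=\tfrac12\log\ell+2BM\sqrt{(\log n)/\ell}.
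\]
As $\ell F_\ell=(\ell-1)F_{\ell-1}+f_{k^*-\ell}$, it follows that $F_{\ell-1}\le F_\ell+\eta_\ell/(\ell-1)$. Let $\ell_0=\lceil(40B)^2\log n\rceil$ and $\ell_1=k^*-s\le2D^4$. If $\ell_1>\ell_0$, then
\[
F_{\ell_0}\le f_s+\eta_{\ell_1}+\sum_{\ell=\ell_0+1}^{\ell_1}\frac{\eta_\ell}{\ell-1}
\le C_1\lambda+O\big((\log\log n)^2\big)+10BM\sqrt{\frac{\log n}{\ell_0}} .
\]
So in all cases there is a time $k\in[k^*-\ell_0,k^*)$ with $f_k\le(C_1+1)\lambda+M/4$.

Next we pass from the average over columns to the maximum. The argument is the reduction of delocalization to invertibility used in \cite{RV}. By \eqref{range} and Markov's inequality, there is a set $J\subseteq K_k^c$ with $|J|\ge d_k/2$ and $\log c_j(k)\le2f_k+(b+1)\log n$ for $j\in J$. Let $i\notin I_k$, and let $w\in\cW(I_k\cup\{i\},K_k)$ represent row $i$ of $S_k$. By (R2), the matrix $A_{I_k\cup\{i\},K_k\cup J}$ has no singular value below $n^{-b}$. Thus $|w|\le n^{b+1}\max_{j\in J}c_j(k)$. The entries of row $i$ are bounded by $n^b|w|$, so $\log\|S_k\|_{\max}\le2f_k+(3b+2)\log n$.

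The largest entry at most doubles in each step, hence
\[
\log\|S_{k^*}\|_{\max}\le M/2+2(C_1+1)\lambda+(3b+2)\log n+\ell_0 .
\]
This implies \eqref{goal} if $\Gamma$ is large enough in terms of $b$ and $\beta$.

Since \eqref{goal} also holds at time $0$, by induction it holds at all times up to $n-2\log n$. The remaining steps contribute a factor of at most $2^{2\log n}\le n^2$. Finally $\|A\|_{\max}\ge n^{-b-1}$ by (R1), so $g(A,\omega)\le n^{b+1}e^{\Gamma\lambda}$.
\end{proof}

\section{Regularity of random symmetric matrices}

We now deduce Theorems \ref{thm_goe} and \ref{thm_wigner} by checking Definition \ref{def_regular}. The matrix $A$ is that of Theorem \ref{thm_goe} (the \emph{Gaussian case}) or that of Theorem \ref{thm_wigner} (the \emph{Wigner case}), and $\rho$ is a bound on the densities of its entries. An event is \emph{overwhelmingly likely} if its complement has probability $O(n^{-p})$ for every $p$. The positive constants $c,C$ may change from line to line.

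\begin{lemma}[Genericity and norms]\label{lem_norms}
Almost surely $A$ is generic. For every $\beta$ there is $b_0\ge100$ such that (R1) holds with $b=b_0$ with probability at least $1-n^{-\beta-1}$.
\end{lemma}
\begin{proof}
Each minor $\det A_{I,K}$ is a nonzero polynomial on symmetric matrices. To see this, evaluate it at the matrix of an involution that exchanges $I\setminus K$ with $K\setminus I$ and fixes the other indices. A tie in a column of $S^{I,K}$ means that two minors with the same columns and different rows have equal squares. This is not a polynomial identity, because the two minors scale differently under $A_{ij}\mapsto x_ix_jA_{ij}$. So $A$ is almost surely generic.

The bound on $\|A\|\le n\|A\|_{\max}$ follows from Markov's inequality. For $A^{-1}$ we use Wegner's estimate \cite{Wegner}. The $j$th diagonal entry of $(A-\mathrm i\varepsilon)^{-1}$ is $(A_{jj}-\zeta)^{-1}$, where $\zeta$ is independent of $A_{jj}$ and $\operatorname{Im}\zeta>0$. So its imaginary part has mean at most $\pi\rho$. The number of eigenvalues in $[-\varepsilon,\varepsilon]$ is at most $2\varepsilon\operatorname{Im}\operatorname{tr}(A-\mathrm i\varepsilon)^{-1}$, whence $\PP(\|A^{-1}\|\ge1/\varepsilon)\le2\pi\rho n\varepsilon$.
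\end{proof}

For $T\subseteq[n]$, let $\mathcal G_T$ be the $\sigma$-field generated by the entries with both indices outside $T$.

\begin{lemma}[Small balls]\label{lem_ball}
Let $\theta=1$ in the Gaussian case and $\theta=n$ in the Wigner case, and let $0<\varepsilon\le1/\theta$.
\begin{enumerate}[(i)]
\item Let $\xi$ be a vector of at most $n$ independent off-diagonal entries of $A$, and let $\Pi$ be a fixed orthogonal projection of rank $u$. Then $\PP(|\Pi\xi-x|\le\varepsilon)\le(\theta\varepsilon)^u$ for every $x$.
\item If $T\cap K=\emptyset$ and $u=|I|-|K|-|T|\ge0$, then
\[
\PP\big(\delta_j(I,K)\le\varepsilon\text{ for all }j\in T\ \big|\ \mathcal G_T\big)\le(\theta\varepsilon)^{u|T|}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate for standard Gaussian vectors. In general, by the Cauchy--Binet formula, an orthonormal basis of the range of $\Pi$ has a $u\times u$ minor of modulus at least $n^{-u/2}$. Conditioning on the other coordinates shows that $\Pi\xi$ has density at most $(\rho\sqrt n)^u$. A ball of radius $\varepsilon$ has volume at most $(2\varepsilon)^u$, and $2\rho\sqrt n\le n$.

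For (ii), the subspace $\cW(I\setminus T,K)$ of $\cW(I,K)$ is $\mathcal G_T$-measurable and has dimension at least $u$. The vectors $A_{I\setminus T,j}$, $j\in T$, are independent of each other and of $\mathcal G_T$. Apply (i) to each of them.
\end{proof}

\begin{lemma}[Small singular values]\label{lem_R2}
It is overwhelmingly likely that (R2) holds with $b=100$, and hence with every $b\ge100$.
\end{lemma}
\begin{proof}
Suppose that $I,K,h$ violate (R2). Put $d=n-|I|$, $v=|K|-|I|$ and $x=h(h+v)$, so that $x>d/4\ge(\log n)/4$. Lemma \ref{lem_maxvol}(ii), applied to $A_{K,I}=A_{I,K}^T$, gives $T_0\subseteq I$ of size $h$ with $\delta_j(K,I\setminus T_0)\le n^{-99.5}$ for all $j\in T_0$.

For fixed $I,K,T_0$, apply Lemma \ref{lem_ball}(ii) to a subset $T\subseteq T_0$ of size $\lceil h/2\rceil$. Since $\lceil h/2\rceil(v+\lfloor h/2\rfloor)\ge x/6$, this event has probability at most $n^{-16x}$. For given $d,v,h$ there are at most $n^{3d+h}\le n^{13x}$ choices of $I,K,T_0$. It remains to sum $n^{-3x}$ over the $O(n^3)$ triples $(d,v,h)$.
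\end{proof}

The next two lemmas are specific to the Gaussian case. The first uses three known facts about the Gaussian unitary ensemble (GUE) with unit variance entries, all of which can be found in \cite{AGZ}.
\begin{itemize}
\item If the eigenvalues of independent copies of $G_n$ and $G_{n+1}$ are merged and sorted, then those in even positions are distributed as the spectrum of the $n\times n$ GUE \cite{FR}.
\item The number of GUE eigenvalues in an interval is distributed as a sum of independent Bernoulli variables.
\item For fixed $y<2$, the intensity of GUE eigenvalues is at least $c(y)\sqrt n$ on $[-y\sqrt n,y\sqrt n]$.
\end{itemize}

\begin{lemma}[Sparse right-hand sides]\label{lem_R3}
In the Gaussian case it is overwhelmingly likely that (R3) holds with $\kappa=\log n$.
\end{lemma}
\begin{proof}
We must show that $|y|\le\kappa\sqrt d\,|A^{-1}y|$ for every $y$ supported on $d\ge1$ coordinates. Let $u=\lceil d(\log n)^{3/2}\rceil$. Choose $C_2$ large and then $c_2$ small, both in terms of $z$. If $u>c_2n$, the claim follows from the overwhelmingly likely bound $\|A\|\le5\sqrt n$. So let $u\le c_2n$ and $\eta=C_2u/\sqrt n$.

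Let $N_n$ count the eigenvalues of $G_n$ within distance $\eta$ of $-z\sqrt n$, and let $N'$ be the same count for the GUE. Our choice of constants ensures $\mathbb EN'\ge2u$. By interlacing, $\PP(N_{n+1}\le u)\ge\PP(N_n<u)$. The facts above and Chernoff's bound give
\[
\PP(N_n<u)^2\le\PP(N'\le u)\le e^{-u/4}.
\]

Let the columns of $V$ be orthonormal eigenvectors, with random signs, for the $u$ eigenvalues of $A$ of least modulus. Then $V$ is a uniformly random frame. For a fixed set $J$ of size $d$, the matrix $(V^T)_{\cdot,J}$ is distributed as the first $u$ rows of $G(G^TG)^{-1/2}$, where $G$ is an $n\times d$ standard Gaussian matrix. With probability at least $1-2e^{-cu}$, we have $\|G\|\le3\sqrt n$ and the first $u$ rows of $G$ have least singular value at least $\sqrt u/2$; see \cite{DS}.

Since $u\gg d\log n$, we may take a union bound over $J$ and $d$. On the resulting event,
\[
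|A^{-1}y|\ge\frac{|V^Ty|}{\eta}\ge\frac{|y|}{6C_2\sqrt u}\ge\frac{|y|}{\sqrt d\,\log n}.\qedhere
\]
\end{proof}

We also need a concentration bound. Let $Y\neq0$ be a fixed matrix with $p\ge3$ columns. Let $V$ consist of $u$ columns of a Haar distributed element of $SO(p)$, or let it be a $p\times u$ matrix with independent $\mathcal N(0,1/p)$ entries. Then
\begin{equation}\label{conc}
\PP\Big(\|YV\|_{\HS}^2\le\frac u{4p}\|Y\|_{\HS}^2\Big)\le C\exp\Big(-cu\frac{\|Y\|_{\HS}^2}{\|Y\|^2}\Big).
\end{equation}
Indeed, in both settings a function that is $1$-Lipschitz for the Hilbert--Schmidt norm deviates from its mean by more than $x$ with probability at most $2e^{-cpx^2}$; see \cite[Chapter 5]{Meckes}. The function $\|YV\|_{\HS}$ is $\|Y\|$-Lipschitz and has second moment $(u/p)\|Y\|_{\HS}^2$.

\begin{lemma}[Columns indexed by picked rows]\label{lem_picked}
In the Gaussian case, let $|I|-|K|=r\ge1$ and let $H\subseteq I\setminus K$ have size $t\ge3$. Then
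\[
\PP\Big(\sum_{j\in H}\delta_j(I,K)^2<\frac{rt}{100}\Big)\le Ce^{-crt}.
\]
\end{lemma}
\begin{proof}
The space $\cW^+=\cW(I,K\cap I)$ is determined by $A_{I,I}$ and has dimension $p=|I\setminus K|$. The vectors $A_{I,j}$, $j\in K\setminus I$, are independent standard Gaussian vectors, independent of $A_{I,I}$. Hence, given $A_{I,I}$, the space $\cW(I,K)$ is a uniformly random $r$-dimensional subspace of $\cW^+$.

Fix $T\subseteq H$ of size $u=\lfloor t/2\rfloor$. Choose an orthonormal basis $W^+$ of $\cW^+$ that begins with a $\mathcal G_T$-measurable basis of $\cW(I\setminus T,K\cap I)$. Then $Y^+=(W^+)^TA_{[n],H}$ contains a $(p-u)\times u$ standard Gaussian submatrix $G$.

The sum in the lemma is distributed as $\|V^TY^+\|_{\HS}^2$, where $V$ is an independent uniform $r$-frame in $\RR^p$. The conditional law of this quantity depends only on the singular values of $Y^+$ and increases with each of them. It therefore stochastically dominates $\|V_1^TG\|_{\HS}^2$, where $V_1$ consists of the first $p-u$ rows of $V$.

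By \eqref{conc} for a coordinate projection, $\|V_1\|_{\HS}^2\ge r/8$ except with probability $Ce^{-crp}$. Given this, and since $\|V_1\|\le1$, \eqref{conc} also gives $\|V_1^TG\|_{\HS}^2\ge ur/32\ge rt/100$ except with probability $Ce^{-cru}$.
\end{proof}

\begin{proposition}[Regularity]\label{prop_regular}
Let $b_0$ be as in Lemma \ref{lem_norms} and let $b=b_0+103$. Put $\kappa=\log n$ in the Gaussian case and $\kappa=n^b$ in the Wigner case. For large $n$, the matrix $A$ is $(b,\kappa)$-regular with probability at least $1-n^{-\beta}$.
\end{proposition}
\begin{proof}
In the Wigner case (R3) follows from (R1). By Lemmas \ref{lem_norms}, \ref{lem_R2} and \ref{lem_R3}, only (R4) remains.

\emph{Step 1: a failure has many witnesses.} Fix $I,K,d,m$ as in (R4), and let
\[
r=r(m),\qquad h=\lceil r/4\rceil,\qquad q=\lceil d\,m^{-1.2}\rceil .
\]
Split $K^c$ into $J_1=I\setminus K$ and $J_2=(I\cup K)^c$. Let $U_0=J_1$ if $|J_1|\le d\,m^{-1/8}/2$, and let $U_0=\emptyset$ otherwise.

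Suppose that no set $U$ as in (R4) exists. Then for $s=1,\dots,q$ we can successively choose $P_s\subseteq I^c$ and $Q_s\subseteq K^c$ with $|Q_s|+r=|P_s|\le m$, and a set $T_s$ of size $h$, with the following properties. The set $T_s$ is contained in $J_1$ or in $J_2$, it is disjoint from $Q_s\cup U_{s-1}$, and the event
\[
\mathcal E_s=\{\delta_j(I\cup P_s,K\cup Q_s)\le1/\kappa\text{ for all }j\in T_s\}
\]
occurs. Here $U_s=U_{s-1}\cup(P_s\setminus K)\cup Q_s\cup T_s$. The choice is possible because $|U_s|\le|U_0|+3qm\le d\,m^{-1/8}$, so every $U_s$ must fail the property in (R4).

For given $d$ and $m$, the number of possible data $I,K,(P_s,Q_s,T_s)_{s\le q}$ is at most $\exp(Cqm^{1.2}\log n)$. For fixed data we will define events $\mathcal A_s$ such that $\mathcal B_s=\bigcap_{i\le s}(\mathcal E_i\cap\mathcal A_i)$ satisfies
\begin{equation}\label{onestep}
\PP(\mathcal B_s)\le\exp(-m^{1.5})\,\PP(\mathcal B_{s-1}).
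\end{equation}
Moreover, with probability at least $1-2n^{-\beta-1}$ the events $\mathcal A_s$ will hold for all data simultaneously. This suffices: by \eqref{onestep}, the sum of $\PP(\mathcal B_q)$ over all data with given $d$ and $m$ is at most $\exp(-qm^{1.5}/2)\le e^{-D}$.

\emph{Step 2: the case $T_s\subseteq J_2$.} Let $\mathcal A_s$ be the sure event. The events $\mathcal A_i$ defined below, like the events $\mathcal E_i$, involve only entries with both indices in $I\cup K\cup U_i$. So $\mathcal B_{s-1}\in\mathcal G_{T_s}$. By Lemma \ref{lem_ball}(ii), the conditional probability of $\mathcal E_s$ is at most $(\theta/\kappa)^{h(r-h)}$, which gives \eqref{onestep}.

In the remaining steps $T_s\subseteq J_1$, so $U_0=\emptyset$. Put
\[
H_s=J_1\setminus(U_{s-1}\cup Q_s)\supseteq T_s,\qquad t=|H_s|\ge|J_1|-3qm\ge d\,m^{-1/8}/3\ge m^{1.5}.
\]
Let the $r$ columns of $W$ be an orthonormal basis of $\cW(I\cup P_s,K\cup Q_s)$.

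\emph{Step 3: $T_s\subseteq J_1$ in the Gaussian case.} Let $Y=W^TA_{[n],H_s}$ and
\[
\mathcal A_s=\big\{\|Y\|\le\kappa\sqrt d,\ \ \|Y\|_{\HS}^2\ge rt/100\big\}.
\]
The first condition follows from (R3). For given $d$ and $m$ there are at most $(n+1)^{3d}$ triples $(I\cup P_s,K\cup Q_s,H_s)$, while $rt\ge d\,m^{0.7}$. So by Lemma \ref{lem_picked} it is overwhelmingly likely that the second condition holds for all data.

Let $O$ be a rotation of the coordinates in $H_s$. The map $A\mapsto O^TAO$ preserves the law of $A$. For $i\le s$, the set $H_s$ is contained in the row set $I\cup P_i$ and is disjoint from the column set $K\cup Q_i$. Hence the map rotates $\cW(I\cup P_i,K\cup Q_i)$ by $O^T$, and it replaces $Y$ by $YO$. For $i<s$ we also have $H_s\cap T_i=\emptyset$, and $H_s\subseteq H_i$ whenever $H_i$ is defined. Therefore the event $\mathcal B_{s-1}\cap\mathcal A_s$ is invariant.

Now average over a Haar distributed $O$. The event $\mathcal E_s$ requires the columns $T_s$ of $YO$ to have total squared length at most $h$. On $\mathcal A_s$, by \eqref{conc}, this has probability at most
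\[
C\exp\Big(-\frac{c\,hrt}{\kappa^2d}\Big)\le C\exp\Big(-\frac{c\,m^{1.675}}{(\log n)^2}\Big)\le\exp(-m^{1.5}).
\]
This proves \eqref{onestep}.

\emph{Step 4: $T_s\subseteq J_1$ in the Wigner case.} Let $H'=H_s\setminus T_s$ and $\gamma=n^{-b_0-101}$. Let $\mathcal A_s$ be the event that $W_{H',\cdot}$ has at least $r/2$ singular values that are at least $\gamma$.

This event holds whenever $\|A\|\le n^{b_0}$ and (R2) holds with $b=100$. Otherwise $|w_{H'}|\le\gamma|w|$ on a subspace of the range of $W$ of dimension at least $r/2$. The matrix $A_{(I\cup P_s)\setminus H',\,K\cup Q_s}$ then has at least $r/2$ singular values not exceeding $2\gamma n^{b_0}<n^{-100}$. It has $|H'|-r\ge t/2$ more columns than rows, and it omits between $t/2$ and $2d$ rows of $A$. As $rt/4>d/2$, this contradicts (R2).

Condition on all entries outside the block $A_{H',T_s}$ and its transpose. This determines $W$, $\mathcal A_s$ and $\mathcal B_{s-1}$, since they depend only on columns in $K\cup U_{s-1}\cup Q_s$. For $j\in T_s$, the vector $W^Ta_j$ is $(W_{H',\cdot})^TA_{H',j}$ plus a constant. On $\mathcal A_s$, the inequality $|W^Ta_j|\le1/\kappa$ thus confines a projection of $A_{H',j}$ of rank at least $r/2$ to a ball of radius $1/(\kappa\gamma)=n^{-2}$. The $h$ vectors $A_{H',j}$ are independent. By Lemma \ref{lem_ball}(i), the conditional probability of $\mathcal E_s$ is at most $n^{-hr/2}$, which gives \eqref{onestep}.
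\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_goe} and \ref{thm_wigner}]
Let $\omega$ be a uniformly random ordering of $[n]$, independent of $A$. The matrix $A^\omega=(A_{\omega_i\omega_j})_{i,j}$ has the same law as $A$. Almost surely there are no ties, so relabelling the rows does not affect the elimination, and $g(A^\omega)=g(A,\omega)$. Hence $g(A)$ and $g(A,\omega)$ have the same law.

Apply Proposition \ref{prop_regular} and Theorem \ref{thm_order}, both with $\beta+1$ in place of $\beta$. We obtain $g(A)\le n^C\kappa^{C\log\log n}$ with probability at least $1-n^{-\beta}$. In the Gaussian case $\kappa^{\log\log n}=e^{(\log\log n)^2}\le n$, which proves Theorem \ref{thm_goe}. In the Wigner case $\kappa=n^b$, which proves Theorem \ref{thm_wigner}.
\end{proof}

\end{document}
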